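\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\gE}{\gamma^{Eq}}

\title{Assignment mechanisms with many schools:\\ when is information under-acquired?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Applicants share a public ranking of schools, can pay to learn their own utilities, and are assigned by random serial dictatorship. Artemov (2021) shows in a three-school model that too few applicants learn if $\gamma p\le 1/3$, where $\gamma$ is the informed fraction and $p$ is the probability that learning changes a choice. I extend this theorem to any number of schools, any quotas and any joint distribution of utilities. With $N$ schools of equal size, the optimal threshold is $1-\sqrt{(N-2)/(N-1)}$. Under two bounds on the flow of applicants into each school, it is $1-1/\sqrt2$ and $1/3$ for every $N$. If selectivity follows the public ranking, no threshold is needed for logit preferences, or for i.i.d.\ log-concave shocks around equally spaced means. I.i.d.\ shocks alone are not sufficient.

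\medskip
\noindent\textit{JEL classification:} D47, D82

\noindent\textit{Keywords:} School choice, information acquisition, serial dictatorship, externalities
\end{abstract}

\newpage

A family that investigates schools for itself sometimes finds that it does not want the one at the top of the league table. The seat it gives up goes to someone else, a benefit that the family ignores when deciding whether to investigate. But the family also takes a seat elsewhere, and this may push out an applicant who values that seat highly. Whether a district should encourage learning depends on which effect is larger.

\citet{A21} calls these effects sorting and displacement, and compares them under Random Serial Dictatorship (RSD). Let $\gamma$ be the fraction of informed applicants. Let $p$ bound the probability that an informed applicant turns down the publicly best school available to her. His main result (Theorem 4) concerns three schools, of which only the middle one is uncertain, with a symmetric shock. It says that an equilibrium with $\gamma p\le1/3$ has too little learning. He obtains similar bounds for an asymmetric shock, and for many schools with two-point shocks that can only swap neighbors. Because each admission cutoff depends on all those above it, he studies richer environments by simulation, with up to six schools.

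Two questions remain. Does a bound near $1/3$ work for every number of schools and every distribution? Is any bound needed in the standard random utility model, where shocks are independent and identically distributed (i.i.d.)? The answers are as follows.
\begin{enumerate}
\item One explicit inequality per school guarantees under-acquisition, for arbitrary quotas and arbitrarily correlated utilities (Theorem \ref{th:main}). It yields the bounds for all three of Artemov's environments. A companion criterion is necessary and sufficient when only the distribution of rankings is specified (Theorem \ref{th:exact}).
\item The bound $1/3$ does not extend on its own. With $N$ schools of size $1/N$, the optimal bound on $\gamma p$ is $1-\sqrt{(N-2)/(N-1)}$, or about $1/(2N)$. If the flow into each school is also bounded, the optimal constants are $1-1/\sqrt2$ and $1/3$, whatever $N$ is (Theorem \ref{th:sharp}).
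\item Suppose that shocks are i.i.d.\ and that publicly better schools are more selective, as they are with equal quotas. Then no bound is needed in the logit model. Nor is one needed for normal, uniform or other log-concave shocks around equally spaced means (Theorem \ref{th:iid}). The latter result covers the i.i.d.\ case of Artemov's simulation design for every $N$ and every cost function. The unrestricted statement for i.i.d.\ shocks is false (Theorem \ref{th:fail}).
\end{enumerate}

The proofs avoid solving for the cutoffs. Market clearing is a triangular linear system, and its derivative in $\gamma$ is found by solving the same system a second time. With log-concave shocks an individual cutoff can move against applicants, so I show instead that suitably weighted partial sums of cutoffs move in their favor.

The study of information acquisition in assignment problems begins with \citet{B15}, who singles out serial dictatorship among strategy-proof and non-bossy mechanisms. \citet{HM18} and \citet{CH22} also compare mechanisms. Here the mechanism is fixed, and equilibrium learning is compared with optimal learning.

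Closer in subject are \citet{N22}, \citet{M24} and \citet{AP26}, in whose models learning creates externalities. They ask how the disclosure of choice sets, the search protocol or the disclosure of priorities should be designed. \citet{ILLL20} and \citet{HKP23} study how knowledge of feasible options directs search. \citet{H25} shows that better exogenous information can hurt applicants through its effect on cutoffs. To my knowledge, the three environments of \citet{A21} remain the most general ones in which under-acquisition has been proved for the present model.

Section \ref{sec:ex} shows by example why a fourth school matters. Sections \ref{sec:setup} and \ref{sec:cut} present the model and its cutoffs. Section \ref{sec:SO} gives the general conditions, and Section \ref{sec:tight} the optimal thresholds. Section \ref{sec:iid} treats i.i.d.\ shocks. Section \ref{sec:disc} discusses the assumptions, and Section \ref{sec:concl} concludes. Proofs are in the Appendix.

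\section{An example}\label{sec:ex}

The following market has one uncertain school, a symmetric shock and $p=1/4$. Nevertheless, too many applicants may learn.

\begin{example}\label{ex}
Four schools have quotas $1/4$ and utilities $3$, $2$, $1+\epsilon$ and $0$. The shock $\epsilon$ equals $100$ or $-100$ with probability $1/4$ each, and is zero otherwise. Applicants choose in increasing order of a score that is uniform on $[0,1]$. Let $r_k$ be the score at which school $k$ fills.

While school 1 or 2 is open, a fraction $\gamma/4$ of applicants choose school 3. Once both are full, a fraction $1-\gamma/4$ do. Hence
\[
r_1=\frac1{4-\gamma},\qquad r_2=\frac2{4-\gamma},\qquad r_3=\frac{12-5\gamma}{(4-\gamma)^2},\qquad
\frac{dr_3}{d\gamma}=\frac{4-5\gamma}{(4-\gamma)^3}.
\]
School 3 becomes harder to enter as soon as $\gamma p>1/5$. Before costs, uninformed and informed applicants obtain
\[
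V_0=r_1+r_2+r_3,\qquad V_1=\tfrac34r_1+r_2+\tfrac{103}4r_3 .
\]
At $\gamma=0.9$, the effect of additional learning on other applicants, $(1-\gamma)V_0'+\gamma V_1'$, is negative. By Lemma \ref{l:welfare} below, there is a cost function for which $0.9$ is an equilibrium and the optimum is lower.
\end{example}

School 3 receives applicants who pass over school 1 as well as applicants who pass over school 2. A bound on $p$ limits each of these flows, but their sum grows with the number of schools.

\section{Setup}\label{sec:setup}

The game is that of \citet{A21}, set in the continuum framework of \citet{AL16}, with general utilities. There is a unit mass of applicants and there are $N\ge2$ schools, with quotas $q_k>0$. Write $Q_k=q_1+\dots+q_k$ and assume $Q_N\ge1$. The last school may be an outside option.\footnote{A quota $q_N\ge1$ never binds and may be replaced by $q_N=\infty$, in which case $t_N=r_N=\infty$ below. All systems of equations are triangular, so the $N$th coordinate does not affect the others.}

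Utility vectors $u=(u_1,\dots,u_N)$ are drawn independently across applicants from a common distribution. It is arbitrary, except that ties have probability zero and the means are finite and satisfy $U_1>\dots>U_N$. Applicant $i\in[0,1]$ can learn her vector at cost $c(i)\ge0$, where $c$ is continuous and strictly increasing. She decides before knowing her score, which is uniform on $[0,1]$ and independent of everything else. Lower scores choose first. As RSD is strategy-proof, applicants rank schools by expected utility.

Let $V_0(\gamma)$ and $V_1(\gamma)$ be the expected utilities, before costs, of an uninformed and an informed applicant when the applicants $i\le\gamma$ learn. Put $\Delta=V_1-V_0$. A fraction $\gamma$ is an \emph{equilibrium} if $\Delta(\gamma)\ge c(\gamma)$ whenever $\gamma>0$, and $\Delta(\gamma)\le c(\gamma)$ whenever $\gamma<1$. It is \emph{interior} if $\gamma<1$ and $\Delta(\gamma)=c(\gamma)$, which covers every equilibrium in $(0,1)$.\footnote{Artemov's proof also uses this indifference. With prohibitive costs, the equilibrium and the optimum are both zero.} Social welfare is
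\[
SW(\gamma)=(1-\gamma)V_0(\gamma)+\gamma V_1(\gamma)-\int_0^\gamma c(i)\,di .
\]

\begin{definition}
Information is \emph{under-acquired} at an equilibrium $\gE$ if some $\gamma>\gE$ gives strictly higher welfare and no $\gamma<\gE$ does. It is \emph{over-acquired} if some $\gamma<\gE$ gives strictly higher welfare and no $\gamma>\gE$ does.
\end{definition}

These are global comparisons. Under-acquisition implies $\gamma^{SO}>\gE$ for every maximizer $\gamma^{SO}$ of $SW$.

Let $M_k=\max_{j\ge k}u_j$, and let $J_k$ be the school that attains this maximum. Define
\[
P_{kj}=\Pr(J_k=j),\qquad \bar P_{km}=\Pr(J_k>m),\qquad p_k=1-P_{kk},\qquad p=\max_kp_k .
\]
The matrix $P$ is stochastic and upper triangular. The \emph{outflow} $p_k$ is the probability that an informed applicant passes over $k$ when schools $k,\dots,N$ are open. Assume $p>0$, and let $k_0$ be the first school with $p_{k_0}>0$. Finally, for $k<N$ let
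\[
d_k=U_k-U_{k+1}>0,\qquad w_k=EM_k-EM_{k+1}=E(u_k-M_{k+1})^+\ge0 .
\]
These are the values, to an uninformed and an informed applicant, of adding school $k$ to the menu $\{k+1,\dots,N\}$.

\section{Cutoffs and equilibria in Random Serial Dictatorship}\label{sec:cut}

Suppose that schools fill in the order of the public ranking. Call the interval of scores at which exactly $k,\dots,N$ are open \emph{band} $k$, and denote its length by $t_k$. The fraction of that band choosing school $j$ is the $(k,j)$ entry of
\[
D=(1-\gamma)I+\gamma P .
\]
With $t$ and $q$ as row vectors, market clearing reads $tD=q$.

The matrix $D$ is invertible for $\gamma<1$. In any market, I therefore \emph{define} $t=qD^{-1}$, $r_0=0$ and $r_k=t_1+\dots+t_k$. Note that $r_N=Q_N\ge1$.

\begin{definition}
The market is \emph{ordered} at $\gamma$ if every $t_k(\gamma)$ is positive. It is \emph{congested} at $\gamma$ if $r_{k_0}(\gamma)<1$.
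\end{definition}

Being ordered corresponds to Artemov's assumption on school selectivity. Congestion only excludes the case in which marginal learning affects nobody's menu. It is automatic in an ordered market with $Q_N=1$. Since nobody passes over a school before $k_0$,
\begin{equation}\label{eq:k0}
r_{k_0}=Q_{k_0-1}+\frac{q_{k_0}}{1-\gamma p_{k_0}},\qquad\text{so}\qquad r_{k_0}'>0 .
\end{equation}
Here $Q_0=0$, and primes denote derivatives in $\gamma$.

\begin{lemma}\label{l:cut}
If $D$ is invertible and $t\ge0$, then school $k$ is open exactly at scores below $r_k$, and
\begin{equation}\label{eq:V}
V_0=U_N+\sum_{k<N}d_k\min\{r_k,1\},\qquad V_1=U_N+\sum_{k<N}w_k\min\{r_k,1\}.
\end{equation}
The vector $z=(\gamma t)'$ solves $zD=t$, and for $m<N$,
\begin{equation}\label{eq:r}
r_m=Q_m+\gamma\sum_{k\le m}t_k\bar P_{km},\qquad r_m'=\sum_{k\le m}z_k\bar P_{km}.
\end{equation}
\end{lemma}

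The number $z_k$ is the rate at which the mass of informed applicants in band $k$ grows. It is computed from $t$ exactly as $t$ is computed from $q$.

The \emph{externality} of learning is $X=(1-\gamma)V_0'+\gamma V_1'$. The functions in \eqref{eq:V} may have a kink where a cutoff equals one, so I write $X_+$ and $X_-$ for the right and left versions.

\begin{lemma}\label{l:welfare}
\begin{enumerate}[(a)]
\item Let $\gE$ be an equilibrium, and let $V_0$ and $V_1$ be nondecreasing on $[0,\gE]$. Then $\gE$ weakly Pareto dominates every outcome with fewer informed applicants. If, in addition, $\gE$ is interior and $X_+(\gE)>0$, information is under-acquired.
\item Let the market be ordered at $\gamma^*\in(0,1)$, with $X_+(\gamma^*)<0$ and $X_-(\gamma^*)<0$. Then for some cost function, $\gamma^*$ is an equilibrium at which information is over-acquired.
\end{enumerate}
\end{lemma}

\section{Socially optimal information acquisition with arbitrary utilities}\label{sec:SO}

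By \eqref{eq:r}, no cutoff falls if the informed mass grows in every band. The next theorem secures this by a condition on primitives. For each school $j$, let
\[
\alpha_j(\gamma)=\gamma\sum_{k<j}\frac{q_kP_{kj}}{1-\gamma p_k},\qquad
\beta_j(\gamma)=\gamma(1-\gamma p_j)\sum_{k<j}\frac{q_kP_{kj}}{(1-\gamma p_k)^2}.
\]
The first quantity bounds the seats at $j$ taken by earlier bands. The second accounts for the growth of that demand as more applicants learn.

\begin{theorem}\label{th:main}
Let $\gE$ be an interior equilibrium at which the market is congested. Suppose that, at $\gE$ and for every school $j$,
\begin{equation}\label{eq:cond}
\alpha_j+\beta_j\le q_j\quad\text{if }p_j>0,\qquad\qquad \alpha_j<q_j\quad\text{if }p_j=0 .
\end{equation}
Then on $[0,\gE]$ the market is ordered and all cutoffs are nondecreasing. Information is under-acquired at $\gE$, and $\gE$ weakly Pareto dominates every outcome with fewer informed applicants.
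\end{theorem}

The bounds of \citet{A21} are special cases.
\begin{itemize}
\item In his main model, $q_1=q_2$, $p_1=p_2=P_{12}=p$, and school 3 is an outside option. Condition \eqref{eq:cond} is $\gamma p\le1/3$.
\item In his asymmetric model, put $x=\gamma p_1$ and $y=\gamma p_2>0$. The condition is $q_1x(2-x-y)\le q_2(1-x)^2$. His bound is the strict version of this inequality at $\gamma=1$ and $q_1=q_2$.
\item In his many-school model, $p_k=P_{k,k+1}=p$ for $k<N$. The condition for $1<j<N$ is $\gamma p\le q_j/(2q_{j-1}+q_j)$, and the one for $j=N$ is weaker. His separate assumption on alternating sums of quotas is not needed.
\end{itemize}

Condition \eqref{eq:cond} uses only the distribution of rankings. Among such conditions, monotonicity of the cutoffs is the exact one.

\begin{theorem}\label{th:exact}
Let the market be ordered and congested on $[0,\bar\gamma)$. Suppose that each of the schools $2,\dots,N-1$ is ranked first with positive probability and last with positive probability. The following are equivalent.
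\begin{enumerate}[(a)]
\item Information is under-acquired at every equilibrium in $(0,\bar\gamma)$, for every cost function and every utility distribution with the given means and the given distribution of rankings.
\item $\sum_{k\le m}z_k\bar P_{km}\ge0$ whenever $\gamma<\bar\gamma$ and $r_m(\gamma)<1$, where $z=qD^{-2}$.
\end{enumerate}
\end{theorem}

Necessity builds on the idea of Artemov's Example 2. If one cutoff falls, the tails of that school's utility can be stretched until the loss outweighs all other effects.

\section{Tightness: the optimal thresholds}\label{sec:tight}

Define the \emph{inflow} of school $j$ by $a_j=\sum_{k<j}P_{kj}$. In Example \ref{ex}, $a_3=2p$.

\begin{theorem}\label{th:sharp}
Let $N\ge3$ and $q_k=1/N$ for all $k$. Information is under-acquired at an interior equilibrium $\gE$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\gE p\le1-\sqrt{(N-2)/(N-1)}$;
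\item $\gE p\le1-1/\sqrt2$, and $a_j\le p$ for all $j$;
\item $\gE p\le1/3$, $a_j\le p$ for all $j$, and $a_j\le p_j$ whenever $p_j>0$.
\end{enumerate}
For every $N$, each constant is optimal. If it is replaced by a larger one, some ordered market has an equilibrium that meets the hypotheses and at which information is over-acquired.
\end{theorem}

Thus $1/3$ is the right constant, for any number of schools and any correlation, when inflows do not exceed outflows. In the worst case for part (a), all outflows from the top $N-2$ schools go to school $N-1$.

\section{Identically distributed shocks}\label{sec:iid}

The markets that make Theorem \ref{th:sharp} tight have one school that is far more uncertain than the rest. In this section $u_k=U_k+\epsilon_k$, where the shocks are i.i.d.\ with mean zero, distribution function $F$ and density $f$. Let $h=f/F$ be the reversed hazard rate, defined where $F>0$.

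\begin{lemma}\label{l:order}
If shocks are i.i.d.\ and $q_1\le\dots\le q_N$, the market is ordered at every $\gamma<1$.
\end{lemma}

\begin{theorem}\label{th:iid}
Let shocks be i.i.d., and let the market be ordered at every $\gamma<1$. Suppose that either
\begin{enumerate}[(a)]
\item $F$ and $1-F$ are log-concave, and the means $U_k$ are equally spaced; or
\item $h$ is positive and log-convex on $\{F>0\}$, and the means are arbitrary.
\end{enumerate}
Then $V_0$ and $V_1$ are nondecreasing on $[0,1]$, and every equilibrium weakly Pareto dominates every outcome with fewer informed applicants. Information is under-acquired at every interior equilibrium at which the market is congested.
\end{theorem}

There is no restriction on $N$, $p$ or $\gE$. With quotas $1/N$ the market is automatically ordered and congested. Every interior equilibrium then has too little learning, and an equilibrium in which everyone learns is optimal.

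If $f$ is log-concave, so are $F$ and $1-F$ \citep{BB05}. Case (a) therefore includes normal, uniform, logistic and Laplace shocks. Case (b) includes the logit model, since a Gumbel shock has $h(x)=e^{-x}$ up to location and scale. It also includes exponential, Fr\'echet and Pareto shocks. Their reversed hazard rates are, respectively, $\sum_{n\ge1}e^{-nx}$, $bx^{-b-1}$ and $b\sum_{n\ge1}x^{-nb-1}$ with $b>1$, and sums of log-convex functions are log-convex.

The two cases work differently. In case (b), no cutoff falls. In case (a), I show that the gains at higher-ranked schools cover any loss from a falling cutoff: $\sum_{k\le m}w_kr_k'\ge0$ for every $m$. This holds for any spacing of the means, and it implies that informed applicants gain. Equal spacing is used only to pass from informed to uninformed applicants.

One might hope that i.i.d.\ shocks and equal quotas always suffice. They do not.

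\begin{theorem}\label{th:fail}
\begin{enumerate}[(a)]
\item Let $h$ be positive and log-concave on $\mathbb R$, and suppose that $F$ is not Gumbel. Then there is a market with equal quotas and i.i.d.\ shocks drawn from $F$ in which, for some cost function, information is over-acquired at an equilibrium.
\item For some $F$ with a density, there is such a market with quotas exactly $1/N$.
\end{enumerate}
\end{theorem}

Part (a) applies to logistic shocks, for which $h=1-F$. It also applies to standard normal shocks, for which $(\log h)''(x)=-\operatorname{Var}(\epsilon\mid\epsilon\le x)$. Among distributions with a positive log-concave $h$ on $\mathbb R$, the logit model is thus the only one that gives under-acquisition for all means and all equal quotas.

\section{Discussion}\label{sec:disc}

\subsection{The order of selectivity}

Theorems \ref{th:main} and \ref{th:sharp} derive the order in which schools fill. Theorem \ref{th:iid} assumes it, and the assumption cannot be dropped even for two schools. Let $q_1+q_2=1$ and $q_2<p$. For $\gamma>q_2/p$, school 2 fills first, entirely with informed applicants who prefer it. Welfare before costs is then $U_1+q_2E[u_2-u_1\mid u_2>u_1]$, which does not depend on $\gamma$. Learning remains privately valuable, but information is over-acquired at every equilibrium in this range.

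\subsection{Unequal spacing}

The proof of Theorem \ref{th:iid}(a) works whenever $d_k/w_k$ is nonincreasing in $k$. Theorem \ref{th:fail}(a) shows that some restriction on the means is necessary. Its markets have vacant seats, however, and the shocks in Theorem \ref{th:fail}(b) are not log-concave. I do not know whether log-concave shocks allow over-acquisition when the means are unequally spaced and all quotas are exactly $1/N$.

\section{Conclusion}\label{sec:concl}

With many schools, the case for encouraging learning depends on where informed applicants go as well as on how often they leave the public ranking. If they converge on one school, even a small amount of learning can be excessive. If flows are balanced, the bound $1/3$ applies at every market size. In two standard random utility specifications, no bound is needed.

\appendix
\numberwithin{equation}{section}
\section{Appendix: omitted proofs}

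\subsection{Proofs from Section \ref{sec:cut}}

\begin{proof}[Proof of Lemma \ref{l:cut}]
Suppose that scores in $[r_{k-1},r_k)$ face the menu $\{k,\dots,N\}$. School $j$ then admits applicants at rate $D_{kj}$ in band $k$. This rate is nondecreasing in $k\le j$, because the menu shrinks. Enrollment at $j$ is therefore a convex function of the score on $[0,r_j]$. It starts at zero and ends at $(tD)_j=q_j>0$, so it first reaches $q_j$ at $r_j$. By induction over bands, these are the menus that RSD produces. An applicant in band $k$ expects $U_k$ if uninformed and $EM_k$ if informed, which gives \eqref{eq:V}.

Differentiating $tD=q$ gives $t'D=t(I-P)$. Since $\gamma(I-P)=I-D$, we obtain $(t+\gamma t')D=t$. Summing the first $m$ coordinates of $tD=q$ gives the first identity in \eqref{eq:r}. The second is its derivative.
\end{proof}

For $0\le m<N$, define
\[
R_m=\sum_{k\le m}d_kr_k',\qquad S_m=\sum_{k\le m}w_kr_k' .
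\]
In an ordered market at most one $r_k$ equals one, and a one-sided derivative of $\min\{r_k,1\}$ is either $0$ or $r_k'$. Hence, on each side of $\gamma$,
\begin{equation}\label{eq:side}
(V_0',V_1')=(R_m,S_m)\quad\text{for some }m<N\text{ with }r_m\le1\le r_{m+1}.
\end{equation}
If the market is congested, this $m$ is at least $k_0$.

\begin{proof}[Proof of Lemma \ref{l:welfare}]
(a) The first step follows the argument for Theorem 3 of \citet{A21}. At $\gamma<\gE$, applicant $i$ obtains $V_0(\gamma)$ or $V_1(\gamma)-c(i)$. Neither exceeds her equilibrium payoff, $\max\{V_0(\gE),V_1(\gE)-c(i)\}$. In particular, $SW(\gamma)\le SW(\gE)$. The right derivative of $SW$ is $\Delta-c+X_+$, which equals $X_+>0$ at an interior equilibrium.

(b) Since $X_+\ne0$, \eqref{eq:r} and \eqref{eq:side} show that $p_k>0$ for some $k$ with $r_k\le1$. Learning is strictly valuable in band $k$, so $\Delta^*=\Delta(\gamma^*)>0$.

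The function $W=(1-\gamma)V_0+\gamma V_1$ is bounded on $[0,1]$, and its right derivative at $\gamma^*$ is below $\Delta^*$. So there is $L>0$ such that
\[
W(\gamma)-W(\gamma^*)<\Delta^*(\gamma-\gamma^*)+L(\gamma-\gamma^*)^2\qquad\text{for all }\gamma>\gamma^* .
\]
Take $c(i)=\Delta^*i/\gamma^*+2L(i-\gamma^*)^+$. Then $\gamma^*$ is an equilibrium, and $SW(\gamma)<SW(\gamma^*)$ for all $\gamma>\gamma^*$. The left derivative of $SW$ at $\gamma^*$ is $X_-<0$, so a slightly smaller $\gamma$ is strictly better.
\end{proof}

\subsection{Proofs from Sections \ref{sec:SO} and \ref{sec:tight}}

Write $x_k=\gamma p_k$, so that $D_{kk}=1-x_k$ and
\begin{equation}\label{eq:ab}
\alpha_j+\beta_j=\sum_{k<j}q_kP_{kj}\,\frac{\gamma(2-x_k-x_j)}{(1-x_k)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
The fraction in \eqref{eq:ab} has derivative $2(1-x_j)/(1-x_k)^3>0$ in $\gamma$, and $\alpha_j$ is also nondecreasing. So \eqref{eq:cond} holds at every $\gamma\le\gE$. Fix such a $\gamma$. Since $\alpha_j>0$ implies $\beta_j>0$, we have $\alpha_j<q_j$ for all $j$.

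I show by induction on $j$ that
\[
0<t_j\le\frac{q_j}{1-x_j},\qquad\text{and}\qquad 0\le z_j\le\frac{q_j}{(1-x_j)^2}\quad\text{if }p_j>0 .
\]
The equations $tD=q$ and $zD=t$ read
\[
(1-x_j)t_j=q_j-\gamma\sum_{k<j}t_kP_{kj},\qquad (1-x_j)z_j=t_j-\gamma\sum_{k<j}z_kP_{kj}.
\]
The sums are empty for $j=1$, and only indices with $p_k>0$ contribute to them. The induction hypothesis gives
\[
q_j-\alpha_j\le(1-x_j)t_j\le q_j .
\]
Multiplying the equation for $z_j$ by $1-x_j$ then gives
\[
q_j-\alpha_j-\beta_j\le(1-x_j)^2z_j\le q_j .
\]
By \eqref{eq:cond}, this completes the induction.

The market is therefore ordered. If $p_k=0$, then $\bar P_{km}=0$ for all $m\ge k$. Every term in the formula \eqref{eq:r} for $r_m'$ is thus nonnegative, and $V_0$ and $V_1$ are nondecreasing on $[0,\gE]$. At $\gE$, congestion and \eqref{eq:k0} give $X_+\ge(1-\gE)d_{k_0}r_{k_0}'>0$. Apply Lemma \ref{l:welfare}(a).
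\end{proof}

\begin{claim}\label{c:stretch}
Let the market be ordered at $\gamma\in(0,1)$, with $r_m<1$ and $r_m'<0$. Suppose that school $m$ is ranked first with positive probability and last with positive probability. Then there are utilities with the same means and rankings, and a cost function, for which $\gamma$ is an equilibrium with over-acquisition.
\end{claim}

\begin{proof}
Let $A^+$ and $A^-$ be the events that $m$ is first and last. For $K>0$, add $K/\Pr(A^+)$ to $u_m$ on $A^+$, and subtract $K/\Pr(A^-)$ on $A^-$. Means, rankings and cutoffs do not change. Since $m<N$, $EM_k$ rises by $K$ for $k\le m$ and is unchanged for $k>m$. So $w_m$ rises by $K$, and no other weight changes. Both $X_+$ and $X_-$ change by $\gamma Kr_m'$, and are negative for large $K$. Apply Lemma \ref{l:welfare}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Under (b), $r_m'\ge0$ wherever $r_m<1$, so each $\min\{r_m,1\}$ is nondecreasing on $[0,\bar\gamma)$. Hence $V_0$ and $V_1$ are nondecreasing, and $X_+>0$ by \eqref{eq:k0}. Lemma \ref{l:welfare}(a) gives (a).

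Suppose that (b) fails at some $\gamma$ and $m$. Then $\gamma>0$ because $z(0)=q$, and $m>1$ because $z_1>0$. Also $m<N$ because $r_m<1$. Claim \ref{c:stretch} shows that (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{Sufficiency.} Let $x=\gE p$. It is enough to verify \eqref{eq:cond}. The induction above then shows that the market is ordered, and hence congested, as $Q_N=1$. The fraction in \eqref{eq:ab} increases in $x_k$, so
\[
N\alpha_j\le\frac{\gE a_j}{1-x},\qquad N(\alpha_j+\beta_j)\le\gE a_j\,\frac{2-x-x_j}{(1-x)^2}.
\]

In case (a), use $\gE a_j\le(j-1)x$. For $j<N$,
\[
N(\alpha_j+\beta_j)\le(N-2)\left(\frac1{(1-x)^2}-1\right)\le1 .
\]
Moreover $x<1/N$, because $N^2(N-2)>(N-1)^3$ for $N\ge3$. So $N\alpha_j\le(N-1)x/(1-x)<1$ for all $j$.

In cases (b) and (c), $N\alpha_j\le x/(1-x)<1$. In case (b), $N(\alpha_j+\beta_j)\le(1-x)^{-2}-1\le1$. In case (c), if $p_j>0$, then
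\[
N(\alpha_j+\beta_j)\le\frac{x_j(2-x-x_j)}{(1-x)^2}\le\frac{2x}{1-x}\le1,
\]
since the numerator increases in $x_j$ on $[0,x]$.

\emph{Optimality.} Fix $j$ with $2\le j<N$, and numbers $0<y\le x<1/j$. Choose $\gamma\in(2x,1)$, and put $\pi^+=x/\gamma$ and $\pi^-=y/\gamma$. Let $u_k=N-k$ for $k\ne j$. Let $u_j=N-j+\epsilon$, where $\epsilon$ equals $N/\pi^+$ with probability $\pi^+$, equals $-N/\pi^-$ with probability $\pi^-$, and is zero otherwise. School $j$ is first with probability $\pi^+$ and last with probability $\pi^-$.

The only nonzero off-diagonal entries of $P$ are $P_{kj}=\pi^+$ for $k<j$, and $P_{j,j+1}=\pi^-$. Hence $\gamma p=x$, and
\[
Nt_k=\frac1{1-x}\ \ (k<j),\qquad Nt_j=\frac{1-jx}{(1-x)(1-y)},\qquad Nt_{j+1}=1-yNt_j,
\]
with $Nt_k=1$ for $k>j+1$. All of these are positive, because $x<1/j$ and $y<1/2$. So the market is ordered and $r_j<1$. By \eqref{eq:r},
\[
r_j'=\pi^-z_j=\frac{\pi^-}{N(1-y)^2}\left[1-(j-1)\frac{x(2-x-y)}{(1-x)^2}\right].
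\]
Take $x$ slightly above the constant in question. For (a), take $j=N-1$ and $y$ small. For (b), take $j=2$ and $y$ small. For (c), take $j=2$ and $y=x$. In each case $x<1/j$, the required bounds on inflows hold, and the bracket is negative. Claim \ref{c:stretch} finishes the proof.
\end{proof}

\subsection{Proofs from Section \ref{sec:iid}}

Write $F_k(y)=F(y-U_k)$, and let $G_k=\prod_{j\ge k}F_j$ be the distribution function of $M_k$. School $k$ is the best of $k,\dots,N$ whenever it has the largest shock. So $P_{kk}\ge1/N$ and $w_k>0$, and $D$ is invertible at $\gamma=1$ as well.

\begin{proof}[Proof of Lemma \ref{l:order}]
Let $k\le j<N$. If $J_k=j+1$, exchanging $\epsilon_j$ and $\epsilon_{j+1}$ makes $J_k=j$. The exchange preserves the distribution of shocks, so $P_{kj}\ge P_{k,j+1}$. Subtracting consecutive coordinates of $tD=q$ gives
\begin{equation}\label{eq:order}
D_{j+1,j+1}t_{j+1}=q_{j+1}-q_j+(1-\gamma)t_j+\gamma\sum_{k\le j}t_k(P_{kj}-P_{k,j+1}).
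\end{equation}
Since $t_1>0$, the result follows by induction.
\end{proof}

The next claim is the standard comparison of means under a monotone likelihood ratio.

\begin{claim}\label{c:mlr}
Let $g,\tilde g\ge0$ have finite positive integrals over an interval, with $\tilde g(y)g(x)\ge\tilde g(x)g(y)$ for $x<y$. If $\psi$ is nondecreasing and integrable against both, then
\[
\frac{\int\psi\tilde g}{\int\tilde g}\ge\frac{\int\psi g}{\int g}.
\]
The inequality is strict if $\psi$ is strictly increasing and $\tilde g$ is not almost everywhere proportional to $g$.
\end{claim}

\begin{proof}
We have
\[
\int\psi\tilde g\int g-\int\psi g\int\tilde g=\iint_{x<y}\big[\psi(y)-\psi(x)\big]\big[\tilde g(y)g(x)-\tilde g(x)g(y)\big]\,dx\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iid}]
It suffices to prove that, at every $\gamma<1$,
\begin{equation}\label{eq:goal}
R_m\ge0\text{ and }S_m\ge0\text{ for all }m<N,\qquad R_m>0\text{ for }k_0\le m<N .
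\end{equation}
Indeed, \eqref{eq:side} then shows that $V_0$ and $V_1$ are nondecreasing on $[0,1)$, and that $X_+>0$ wherever the market is congested. The vector $t$ is continuous at $\gamma=1$, so $t(1)\ge0$, and \eqref{eq:V} extends the monotonicity to $[0,1]$. Lemma \ref{l:welfare}(a) gives the remaining conclusions.

\medskip
\noindent\emph{Case (a).} For $k\le m<N$, define
\[
C_{mk}=\bar P_{k+1,m}-\bar P_{km}=\Pr(u_k>M_{k+1},\ J_{k+1}>m),\qquad \theta_{mk}=\frac{C_{mk}}{w_k}.
\]

\emph{Step 1: $\theta_{mk}\le\theta_{m,k+1}$ for $k<m$.} Let $g_k=(1-F_k)G_{k+1}$. On the half-line where $G_{m+1}>0$, let
\[
H(y)=\frac{d}{dy}\log G_{m+1}(y)=\sum_{j>m}h(y-U_j).
\]
As $F$ is log-concave, $H$ can be taken nonincreasing. For $k\le m$, the function $g_k$ vanishes outside this half-line, and independence gives
\[
w_k=\int\Pr(M_{k+1}\le y<u_k)\,dy=\int g_k,\qquad
C_{mk}=\int(1-F_k)\prod_{k<j\le m}F_j\;dG_{m+1}=\int g_kH .
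\]
For $x<y$, log-concavity of $1-F$ and $U_k>U_{k+1}$ imply
\[
(1-F_k(y))(1-F_{k+1}(x))\ge(1-F_k(x))(1-F_{k+1}(y)).
\]
Also $G_{k+1}=F_{k+1}G_{k+2}$ and $F_{k+1}(y)\ge F_{k+1}(x)$. Therefore $g_k(y)g_{k+1}(x)\ge g_k(x)g_{k+1}(y)$. Apply Claim \ref{c:mlr} with $\tilde g=g_k$, $g=g_{k+1}$ and $\psi=-H$.

\emph{Step 2: informed applicants.} Let $e_m=\sum_{k\le m}t_k\bar P_{km}\ge t_mp_m$. Summation by parts, with $\bar P_{m+1,m}=1$, gives $e_m=r_m-\sum_{k\le m}C_{mk}r_k$. The first identity in \eqref{eq:r} becomes
\[
(1-\gamma)r_m+\gamma\sum_{k\le m}C_{mk}r_k=Q_m .
\]
Differentiating,
\[
(1-\gamma)r_m'+\gamma\sum_{k\le m}C_{mk}r_k'=e_m .
\]
Substitute $r_k'=(S_k-S_{k-1})/w_k$ and sum by parts again:
\begin{equation}\label{eq:S}
\left(\frac{1-\gamma}{w_m}+\gamma\theta_{mm}\right)S_m
=e_m+\frac{1-\gamma}{w_m}S_{m-1}+\gamma\sum_{k<m}(\theta_{m,k+1}-\theta_{mk})S_k .
\end{equation}
By Step 1, all coefficients on the right are nonnegative. Since $S_0=0$, induction gives $S_m\ge0$ for all $m$. Since $e_{k_0}>0$ and $\gamma<1$, it gives $S_m>0$ for $m\ge k_0$.

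\emph{Step 3: uninformed applicants.} If the common spacing is $d$, then for i.i.d.\ shocks $\epsilon_0,\epsilon_1,\dots$,
\[
w_k=E\Big(\epsilon_0-\max_{1\le i\le N-k}(\epsilon_i-id)\Big)^+ .
\]
This is nondecreasing in $k$, so $\rho_k=d_k/w_k$ is positive and nonincreasing. Consequently, for $m\ge1$,
\[
R_m=\sum_{k\le m}\rho_k(S_k-S_{k-1})=\rho_mS_m+\sum_{k<m}(\rho_k-\rho_{k+1})S_k\ge\rho_mS_m,
\]
and \eqref{eq:goal} follows.

\medskip
\noindent\emph{Case (b).} I show that $r_m'\ge0$ for all $m<N$. Together with \eqref{eq:k0}, this gives \eqref{eq:goal}. At $\gamma=0$ it follows from $z=q$, so let $\gamma>0$.

Shocks are unbounded above, so $P_{kj}>0$ for $j\ge k$. For $j>k$, put
\[
\tau_{kj}=\frac{P_{kj}}{P_{k+1,j}}=\frac{\int F_k(y)G_{k+1}(y)h(y-U_j)\,dy}{\int G_{k+1}(y)h(y-U_j)\,dy},
\]
where the integrals are over $\{G_{k+1}>0\}$. By log-convexity, $h(y-U_{j+1})/h(y-U_j)$ is nondecreasing in $y$. Claim \ref{c:mlr} with $\psi=F_k$ shows that $\tau_{kj}$ is nondecreasing in $j$. Hence, for $j\ge k+2$,
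\begin{equation}\label{eq:tau}
D_{kj}=\tau_{kj}D_{k+1,j},\qquad D_{kl}\le\tau_{kj}D_{k+1,l}\quad\text{for }k<l<j .
\end{equation}

Next, $B=D^{-1}$ has nonpositive off-diagonal entries. The argument is the matrix form of the one \citet{K28} used for reciprocal power series. Fix a column $j\ge2$, and use downward induction on $k<j$. First, $B_{j-1,j}=-D_{j-1,j}/(D_{j-1,j-1}D_{jj})\le0$. For $k\le j-2$, subtract $\tau_{kj}$ times the equation $(DB)_{k+1,j}=0$ from $(DB)_{kj}=0$. By \eqref{eq:tau} the term in $B_{jj}$ cancels, and
\[
D_{kk}B_{kj}=\sum_{k<l<j}(\tau_{kj}D_{k+1,l}-D_{kl})B_{lj}\le0 .
\]

The rows of $B$ sum to one, because those of $D$ do. Using $\gamma t'=z-t$ and $z=tB$,
\[
\gamma r_m'=\sum_{k\le m}t_k\Big(\sum_{j\le m}B_{kj}-1\Big)=-\sum_{k\le m}t_k\sum_{j>m}B_{kj}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}(a)]
The market has two nearly identical top schools and many schools far below them.

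Let $\phi(x)=-\log F(x)=\int_x^\infty h$. The slope of the concave function $\log h$ decreases to a limit $-\kappa$, and $\kappa\in(0,\infty]$ because $\phi$ is finite. For $y\ne0$, the ratio $h(x+y)/h(x)$ tends to $e^{-\kappa y}$ as $x\to\infty$. By integration, so does $\phi(x+y)/\phi(x)$. Define $L_n$ by $n\phi(L_n)=1$, so that $L_n\to\infty$.

For large $n$, take $N=n+2$ schools with a common quota $\bar q$. Let $U_1=1/n$ and $U_2=0$, and let $U_3>\dots>U_N$ lie in $[-L_n-1/n,-L_n]$. By Lemma \ref{l:order}, the market is ordered at every $\gamma<1$. Since $F(y+L_n)^n=\exp(-\phi(y+L_n)/\phi(L_n))$, the variable $M_3$ converges in distribution to a variable $Z$. If $\kappa<\infty$, $Z$ has distribution function $G(y)=\exp(-e^{-\kappa y})$. If $\kappa=\infty$, then $Z=0$.

The probabilities $P_{11}$, $P_{12}$ and $P_{22}$ converge to those for three independent utilities $\epsilon_1,\epsilon_2,Z$. In the limit $P_{11}=P_{12}>0$ and $0<P_{22}<1$. Furthermore,
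\begin{equation}\label{eq:ineq}
\frac{\bar P_{12}}{p_2}=E[F(Z)\mid Z>\epsilon_2]<E[F(\epsilon_2)\mid\epsilon_2>Z]=\frac{P_{12}}{P_{22}}.
\end{equation}
This is immediate if $Z=0$. Otherwise, the two conditional densities are proportional to $F(y)G(y)e^{-\kappa y}$ and $F(y)G(y)h(y)$. The ratio $h(y)e^{\kappa y}$ is nondecreasing, and it is not constant because $F$ is not Gumbel. So Claim \ref{c:mlr} gives \eqref{eq:ineq}.

The quantities $r_1'/\bar q$ and $r_2'/\bar q$ are continuous functions of $(\gamma,P_{11},P_{12},P_{22})$. At the limiting probabilities and $\gamma=1$, we have $t_2=0$ and $z_2=-z_1P_{12}/P_{22}$. By \eqref{eq:r} and \eqref{eq:ineq},
\[
r_2'=z_1p_2\left(\frac{\bar P_{12}}{p_2}-\frac{P_{12}}{P_{22}}\right)<0 .
\]
Fix $\gamma\in(0,1)$ at which the limit of $r_2'/\bar q$ is still negative. Cutoffs are proportional to $\bar q$, so for each $n$ we can choose $\bar q$ with $r_2<1<r_3$. Then $Q_N\ge r_3>1$, and
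\[
\frac X{\bar q}=\big[(1-\gamma)d_1+\gamma w_1\big]\frac{r_1'}{\bar q}+\big[(1-\gamma)d_2+\gamma w_2\big]\frac{r_2'}{\bar q}.
\]
The first term is bounded in $n$, as $w_1\le1+2E|\epsilon_1|$. The second tends to $-\infty$, as $d_2\ge L_n$. Apply Lemma \ref{l:welfare}(b) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}(b)]
With quotas $1/N$ and $\gamma<1$, Lemma \ref{l:order} gives $r_k<1$ for $k<N$, so
\begin{equation}\label{eq:X}
X=\sum_{k<N}\big[(1-\gamma)d_k+\gamma w_k\big]r_k' .
\end{equation}
For shocks with a density, the right side is continuous in $\gamma\in[0,1]$ and in weakly decreasing means. It suffices to make it negative at $\gamma=1$ with some means tied. A small perturbation and Lemma \ref{l:welfare}(b) then give the result.

Let $s=19/20$ and $0<\sigma<1/3$. Each shock is $\zeta+\sigma\xi$, where $\zeta$ is $0$ with probability $s$ and $1$ otherwise, and $\xi$ is independent and uniform on $[0,1]$. Centering the shocks shifts all utilities equally and can be ignored. School 1 has location $2\sigma$. It is followed by $100$ middle schools at $0$, and by $n$ bottom schools at $-1+\sigma$. Call a school high if $\zeta=1$, and low otherwise. From best to worst, the possible draws are
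\[
\text{school 1 high},\quad\text{middle high},\quad\text{school 1 low},\quad\text{bottom high},\quad\text{middle low},\quad\text{bottom low}.
\]
Thus $P$ does not depend on $\sigma$. For fixed $n$, it is enough to show that \eqref{eq:X} is negative when each $EM_k$ is replaced by its limit $v_k$ as $\sigma\to0$.

Let $\lambda=P^{-1}v$. At $\gamma=1$ we have $t'=z-t$, $z=tP^{-1}$ and $\sum_kt_k'=0$. So \eqref{eq:X} becomes
\[
X=\sum_kt_k'v_k=\sum_kt_k(\lambda_k-v_k).
\]
By \eqref{eq:order} and symmetry within groups, $t\ge0$, and $t_k=0$ unless $k\in\{1,2,102\}$. I evaluate these three terms as $n\to\infty$. Put $\eta=s^{100}<e^{-5}<0.01$.

If only $i$ bottom schools are open, then $v=-s^i$ and each is chosen equally often. So the last $i$ coordinates of $\lambda$ sum to $-is^i$. Hence $\lambda_{102}-v_{102}=(n-1)(1-s)s^{n-1}$. As $t_{102}\le1$, we get $Nt_{102}(\lambda_{102}-v_{102})\to0$. The average of $\lambda$ over all bottom schools also tends to zero.

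If $i$ middle schools and all bottom schools are open, then $v=1-s^i$. A middle school is chosen with probability $1-s^i+s^{i+n}$. So the average of $\lambda$ over these $i$ schools tends to one, for each $1\le i\le100$. It follows that $\lambda_k\to1$ for every middle school. Thus $\lambda_2-v_2\to\eta$, while $Nt_2\le1/P_{22}\le100/(1-\eta)$.

If all schools are open, then $v_1=1-s\eta$. School 1 is chosen with probability $A=1-s+s\eta<0.06$, and a middle school is chosen otherwise. Hence $\lambda_1\to1-s\eta/A$, and $Nt_1=1/A$.

Combining the three terms,
\[
\limsup_{n\to\infty}NX\le\eta\left[\frac{100}{1-\eta}-\frac{s(1-A)}{A^2}\right]<\eta\,(102-248)<0 .\qedhere
\]
\end{proof}

\end{document}
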